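\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\adet}{\det\nolimits_{\alpha}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The Shirai--Takahashi conjecture for the sine kernel]
{On the Shirai--Takahashi conjecture for the sine kernel and powers of Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the positivity conjecture of Shirai and Takahashi fails for the sine, Airy and Bessel kernels: for $3/2<\alpha<2$ there is no $\alpha$-determinantal process with any of these kernels. The reason is that the power $-s$ of a Hankel determinant of size at least six is not completely monotone for $1/2<s<2/3$.
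\end{abstract}

\maketitle

\section{Introduction}

Let $\nu(\sigma)$ denote the number of cycles of a permutation $\sigma\in S_m$. The $\alpha$-determinant of an $m\times m$ matrix $M$ is
$$
\adet M=\sum_{\sigma\in S_m}\alpha^{m-\nu(\sigma)}\prod_{j=1}^m M_{j,\sigma(j)}.
$$
We always take $\alpha>0$. By a \emph{kernel} on an open interval $\cI$ we mean a continuous, real, symmetric, positive semidefinite function $K$ on $\cI\times\cI$. An \emph{$\alpha$-determinantal process} with kernel $K$ is a point process on $\cI$ whose correlation functions are
$$
\adet\big(K(x_j,x_k)\big)_{j,k=1}^m,\qquad m\geq1.
$$
A \emph{permanental process of index $s$} with kernel $K$ is a family of nonnegative random variables $\Theta(x)$, $x\in\cI$, such that
\begin{equation}\label{eqn:Perm}
\bE\exp\Big(-\sum_{j=1}^m t_j\Theta(x_j)\Big)
=\det\big(\delta_{jk}+t_jK(x_j,x_k)\big)^{-s},\qquad t_j\geq0.
\end{equation}
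If $\eta$ is a centered Gaussian process with covariance $K$, then $\eta^2/2$ is a permanental process of index $1/2$, and the Poisson process with random intensity $\eta^2$ is $2$-determinantal. Sums of independent copies give $s=k/2$ and $\alpha=2/k$ for all positive integers $k$.

Shirai and Takahashi \cite{Shi-Tak} conjectured that $\alpha$-determinants of real positive semidefinite matrices are nonnegative for all $\alpha\leq2$. Eisenbaum and Kaspi \cite{Eis-Kas} restated this as the existence of permanental processes of every index $s\geq1/2$. Br\"and\'en \cite{Bra} showed that for each $\alpha$ not of the form $2/k$ the conjecture fails for some matrix. His examples come from vectors $v_j$ such that the $v_jv_j^T$ span the space of symmetric matrices. Gindikin's theorem \cite{Gin}, in the form given by Scott and Sokal \cite{Sco-Sok}, then applies.

This leaves the existence problem for a prescribed kernel, which is discussed in \cite{HKPV}. Royen's sufficient condition \cite{Roy} requires the index to grow with the number of points, so it gives no process on an interval. As far as we know, the conjecture has not been decided for the kernels of random matrix theory. These are integrable in the sense of \cite{IIKS}:
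\begin{equation}\label{eqn:Int}
K(x,y)=\frac{A(x)B(y)-A(y)B(x)}{x-y},\qquad A,B\in C^1(\cI,\bR).
\end{equation}

\begin{Theorem}\label{thm:Sine}
Let $K$ be a kernel of the form \eqref{eqn:Int}. Suppose that $K(x,x)>0$ on $\cI$ and that $B$ has at least seven zeros. If $\alpha>3/2$ and $\alpha\neq2$, then
$$
\adet\big(K(y_j,y_k)\big)_{j,k=1}^m<0
$$
for some $m$ and all $(y_1,\dots,y_m)$ in a nonempty open subset of $\cI^m$. Hence for $\alpha>3/2$ an $\alpha$-determinantal process with kernel $K$ exists if and only if $\alpha=2$.
\end{Theorem}

The hypotheses hold for the sine kernel, where $A=\pi^{-1}\sin\pi x$ and $B=\cos\pi x$. They also hold for the Airy and Bessel kernels, and for every Christoffel--Darboux kernel of rank at least seven on $\bR$. So the conjecture is false for each of these kernels. For permanental processes, smoothness and a mild nondegeneracy condition already produce the same obstruction.

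\begin{Theorem}\label{thm:Smooth}
Let $K$ be a kernel which is $C^\infty$ near a point $(x_0,x_0)$, and suppose that the matrix
$\big(\partial_x^a\partial_y^bK(x_0,x_0)\big)_{a,b=0}^5$ is nonsingular. For $0<s<2/3$, a permanental process of index $s$ with kernel $K$ exists if and only if $s=1/2$.
\end{Theorem}

For example, Theorem \ref{thm:Smooth} applies to every smooth stationary covariance whose spectral measure has at least six points in its support.

Both theorems will be deduced from a statement about Hankel matrices, for which we need some notation. Let $\cP_m$ be the space of real polynomials of degree at most $m$. We identify $h=(h_0,\dots,h_{2n-2})$ with the linear functional $x^k\mapsto h_k$ on $\cP_{2n-2}$. Then
$$
H_n(h)=(h_{a+b})_{a,b=0}^{n-1}
$$
is the matrix of the quadratic form $P\mapsto h(P^2)$ on $\cP_{n-1}$. Let $\Omega_n$ be the cone of those $h$ for which $H_n(h)$ is positive definite. A smooth function $f$ on an open convex cone $\Omega$ is \emph{completely monotone} if
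$$
(-1)^k\partial_{v_1}\cdots\partial_{v_k}f\geq0
\qquad\text{for all }k\geq0\text{ and }v_1,\dots,v_k\in\Omega.
$$
Define
$$
G_n=\{s>0:\ (\det H_n)^{-s}\text{ is completely monotone on }\Omega_n\}.
$$

Gindikin's theorem says that $\det^{-s}$, for $s>0$, is completely monotone on the cone of \emph{all} real positive definite $n\times n$ matrices if and only if $2s$ is an integer or $s\geq(n-1)/2$ \cite[Theorem 1.3]{Sco-Sok}. These exponents therefore lie in $G_n$, and $G_2=[1/2,\infty)$. For $n\geq3$ the Hankel matrices form a proper subspace, and the theorem does not exclude any $s>1/2$ from $G_n$. The Hankel cone is studied as a statistical model in \cite{MSUZ}. For complete monotonicity of powers of general hyperbolic polynomials, see \cite{KMS,Wei}.

\begin{Theorem}\label{thm:Hankel}
For $n\geq6$ we have $G_n\cap(0,2/3)=\{1/2\}$.
\end{Theorem}

The idea is to magnify the problem near a non-real point of the $x$-plane. In the limit the real Hankel determinant of size six is replaced by the complex one of size three,
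$$
J(z)=\det H_3(z),\qquad z\in\bC^5.
$$
For $\varphi\in C_c^\infty(\bC^5)$ write
$$
\hat\varphi(z)=\int_{\bC^5}\varphi(q)\,e^{-2\pi\ii\re\sum_k z_kq_k}\,dq.
$$
Here and below, integrals over $\bC^m$ are taken with respect to Lebesgue measure. The main part of the proof consists of two statements:
\begin{itemize}
\item[(a)] If $s\in G_6$ and $s<1$, then $\int|J|^{-2s}\hat\varphi\,dz\geq0$ for every $\varphi\geq0$.
\item[(b)] If $1/2<s<2/3$, then $\int|J|^{-2s}\hat\varphi\,dz<0$ for some $\varphi\geq0$.
\end{itemize}
To prove (b) we evaluate the Fourier transform of $|J|^{-2s}$ at the coefficient vector of $x^3-1$. The value is a product of gamma functions which contains the factor $1/\Gamma(s-2/3)$.

We do not determine the whole set $G_n$. Our results say nothing about $s\geq2/3$, or equivalently $\alpha\leq3/2$.

Section \ref{criterion} gives a criterion for membership in $G_n$. Sections \ref{sine} and \ref{smooth} use it to derive Theorems \ref{thm:Sine} and \ref{thm:Smooth} from Theorem \ref{thm:Hankel}. Section \ref{hankel} proves (a), (b) and Theorem \ref{thm:Hankel}.

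\section{Reduction to an Orthant}\label{criterion}

We use the Bernstein--Hausdorff--Widder--Choquet theorem \cite[Section 2]{Sco-Sok}: a function on an open convex cone is completely monotone if and only if it is the Laplace transform of a positive measure on the closed dual cone.

Let $x_1,\dots,x_{2n-1}$ be distinct real numbers. The evaluation functionals $\delta_{x_j}$ form a basis of the dual of $\cP_{2n-2}$, and they lie in the closure of $\Omega_n$. By the Cauchy--Binet formula,
\begin{equation}\label{eqn:Pi}
\Pi_n(\tau):=\det H_n\Big(\sum_j\tau_j\delta_{x_j}\Big)
=\sum_{|L|=n}\Delta(x_L)^2\prod_{j\in L}\tau_j,
\end{equation}
where $\Delta(x_L)$ is the Vandermonde determinant of the points $x_j$, $j\in L$.

\begin{lemma}\label{lem:Orthant}
We have $s\in G_n$ if and only if $\Pi_n^{-s}$ is completely monotone on $(0,\infty)^{2n-1}$.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that $\Pi_n^{-s}$ is completely monotone. Then there is a positive measure $\mu$ on $\cP_{2n-2}$ such that
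\begin{equation}\label{eqn:Laplace}
\det H_n(h)^{-s}=\int e^{-h(Q)}\,d\mu(Q)
\end{equation}
on the open cone spanned by the $\delta_{x_j}$. Fix $h^0$ in that cone, and let $h\in\Omega_n$. The function
$$
t\longmapsto\int e^{-t(h-h^0)(Q)}e^{-h^0(Q)}\,d\mu(Q)
$$
is the Laplace transform of a positive measure on $\bR$. By Landau's theorem \cite[Chapter II, \S5]{Wid}, a finite endpoint of its interval of convergence is a singular point. Near $t=0$ it equals $\det H_n(h^0+t(h-h^0))^{-s}$, which is analytic on a neighborhood of $[0,1]$. Hence \eqref{eqn:Laplace} holds on all of $\Omega_n$.

Replace $h$ by $Rh$ and let $R\to\infty$. The left side of \eqref{eqn:Laplace} stays bounded, so $h(Q)\geq0$ on the support of $\mu$. Thus $\mu$ is supported on the dual cone, and $s\in G_n$.
\end{proof}

We will apply the lemma through limits. Suppose that polynomials $g_\eps(\tau)$ of bounded degree converge coefficientwise to
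$$
c\,\Pi_n(c_1\tau_1,\dots,c_{2n-1}\tau_{2n-1}),\qquad c,c_j>0.
$$
Suppose also that at each point of the open orthant, for small $\eps$, every partial derivative of $g_\eps^{-s}$ of order $k$ has sign $(-1)^k$ or vanishes. The derivatives converge pointwise, so $s\in G_n$.

\begin{lemma}\label{lem:Nested}
We have $1/2\in G_n\subset G_{n-1}\subset[1/2,\infty)$ for $n\geq3$.
\end{lemma}

\begin{proof}
Gindikin's theorem gives $1/2\in G_n$ and $G_2=[1/2,\infty)$. Let $e(Q)$ be the coefficient of $x^{2n-2}$ in $Q$. Then
$$
\lim_{\eps\to0}\ \eps\det H_n\Big(\eps^{-1}e+\sum_{j=1}^{2n-3}\tau_j\delta_{x_j}\Big)=\Pi_{n-1}(\tau).
$$
Hence $G_n\subset G_{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:Sine}}\label{sine}

Put $s=1/\alpha$. Suppose that $\adet(K(y_j,y_k))\geq0$ for all finite sequences $y_1,\dots,y_m$ in $\cI$, repetitions allowed. We will show that $s\in G_6$. Theorem \ref{thm:Sine} then follows from Theorem \ref{thm:Hankel} and the continuity of $K$.

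As in \cite{Bra}, we pass from $\alpha$-determinants to powers of determinants by the expansion of Vere-Jones \cite{Ver}:
\begin{equation}\label{eqn:VJ}
\det(I-\alpha TM)^{-1/\alpha}
=\sum_{\mathbf m}\adet M[\mathbf m]\prod_j\frac{t_j^{m_j}}{m_j!}.
\end{equation}
Here $T=\diag(t_j)$, and $M[\mathbf m]$ is obtained from $M$ by repeating the $j$-th row and column $m_j$ times.

We first choose eleven points, using the classical relation between Loewner matrices and rational interpolation \cite{Don}. Since $A'B-AB'=K(x,x)>0$, the zeros of $B$ are simple, and $f=A/B$ increases from $-\infty$ to $+\infty$ between consecutive zeros. Take seven consecutive zeros of $B$, and five further points $u_1,\dots,u_5$ between the first and the last of them. Put
$$
\rho(x)=\sum_{a=1}^5\frac1{u_a-x}.
$$
The twelve chosen points bound eleven intervals. On each of them $f+\rho$ increases from $-\infty$ to $+\infty$. Let $x_1,\dots,x_{11}$ be its zeros in these intervals, and put
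$$
d_j=f'(x_j)+\rho'(x_j)>0,\qquad D=\diag(d_j),\qquad C_{aj}=\frac1{u_a-x_j}.
$$
For $j\neq k$ we have
$$
\frac{K(x_j,x_k)}{B(x_j)B(x_k)}
=\frac{f(x_j)-f(x_k)}{x_j-x_k}
=-\frac{\rho(x_j)-\rho(x_k)}{x_j-x_k}
=-(C^TC)_{jk}.
$$
For $j=k$ the left side is $f'(x_j)=d_j-(C^TC)_{jj}$. Therefore
$$
M:=\left(\frac{K(x_j,x_k)}{\sqrt{d_jd_k}\,B(x_j)B(x_k)}\right)_{j,k=1}^{11}=I-N,
\qquad N=D^{-1/2}C^TCD^{-1/2}.
$$
Both $M$ and $N$ are positive semidefinite, so $\|M\|\leq1$.

\begin{lemma}\label{lem:Kernel}
There are nonzero real numbers $b_1,\dots,b_{11}$ such that
$$
\ker N=\big\{\big(b_jp(x_j)\big)_{j=1}^{11}:\ p\in\cP_5\big\}.
$$
\end{lemma}

\begin{proof}
We have $\ker N=D^{1/2}\ker C$. The equation
$$
\sum_j\frac{v_j}{u-x_j}=\frac{r(u)}{\prod_j(u-x_j)}
$$
defines a bijection between vectors $v\in\bR^{11}$ and polynomials $r\in\cP_{10}$. The condition $Cv=0$ means that $r(u)=p(u)\prod_a(u-u_a)$ with $p\in\cP_5$. Taking residues gives the claim with
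$$
b_j=\sqrt{d_j}\,\frac{\prod_a(x_j-u_a)}{\prod_{k\neq j}(x_j-x_k)}.\qedhere
$$
\end{proof}

Multiplying a row and the corresponding column by the same nonzero real number does not change the sign of an $\alpha$-determinant. So our assumption and \eqref{eqn:VJ} show that $\det(I-TM)^{-s}$ has nonnegative Taylor coefficients. This function is holomorphic on the open unit polydisc, because $\|M\|\leq1$. Hence all its partial derivatives are nonnegative on $(0,1)^{11}$.

Substitute $t_j=1-\eps\tau_j$, and put
$$
g_\eps(\tau)=\eps^{-6}\det(I-TM)=\eps^{-6}\det\big(N+\eps\diag(\tau)M\big).
$$
The derivatives of $g_\eps^{-s}$ alternate in sign on $(0,1/\eps)^{11}$. Let the columns of $U$ be an orthonormal basis of $\ker N$, and let $N'$ be the restriction of $N$ to $(\ker N)^\perp$. We have $NU=0$ and $MU=U$. In a basis adapted to $(\ker N)^\perp\oplus\ker N$, the last six columns of $N+\eps\diag(\tau)M$ are therefore divisible by $\eps$, and
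$$
\lim_{\eps\to0}g_\eps(\tau)=\det N'\cdot\det\big(U^T\diag(\tau)U\big).
$$
By Lemma \ref{lem:Kernel}, this is a positive multiple of $\Pi_6(b_1^2\tau_1,\dots,b_{11}^2\tau_{11})$. Thus $s\in G_6$, as required.

\section{Proof of Theorem \ref{thm:Smooth}}\label{smooth}

Suppose that a permanental process of index $s$ exists. By Theorem \ref{thm:Hankel} it is enough to show that $s\in G_6$.

Fix distinct real numbers $x_1,\dots,x_{11}$, and put
$$
K_\eps=\big(K(x_0+\eps x_j,\,x_0+\eps x_k)\big)_{j,k=1}^{11}.
$$
Let $L$ be a set of $m$ indices. Taking divided differences of the rows and of the columns, we find that the principal minor of $K_\eps$ indexed by $L$ is
$$
\eps^{m(m-1)}\Delta(x_L)^2\big(w_m+o(1)\big),\qquad
w_m=\det\left(\frac{\partial_x^a\partial_y^bK(x_0,x_0)}{a!\,b!}\right)_{a,b=0}^{m-1}.
$$
By hypothesis $w_6>0$. Expansion in principal minors gives
\begin{align*}
g_\eps(\tau)&:=\eps^{36}\det\big(I+\eps^{-11}\diag(\tau)K_\eps\big)\\
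&\phantom{:}=\sum_L\eps^{(|L|-6)^2}\Delta(x_L)^2\big(w_{|L|}+o(1)\big)\prod_{j\in L}\tau_j.
\end{align*}
By \eqref{eqn:Pi} this converges to $w_6\Pi_6(\tau)$. Each $g_\eps^{-s}$ is completely monotone on the orthant by \eqref{eqn:Perm}. Hence $s\in G_6$.

\section{Proof of Theorem \ref{thm:Hankel}}\label{hankel}

By Lemma \ref{lem:Nested}, we have to show that $G_6$ does not meet $(1/2,2/3)$. This follows from statements (a) and (b) of the introduction.

\subsection{An integrability estimate}

Let $\bD\subset\bC$ be the unit disc. We call a polynomial in $c_1,\bar c_1,\dots,c_m,\bar c_m$ \emph{Hermitian multiaffine} if it is real valued and has degree at most one in each of these $2m$ variables.

\begin{lemma}\label{lem:Estimate}
For $0<\sigma<1$ there is a constant $C_\sigma$ with the following property. If $f$ is Hermitian multiaffine and $f_L$ is its coefficient of $\prod_{j\in L}|c_j|^2$, then
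$$
\int_{\bD^m}|f|^{-\sigma}\,dc\leq C_\sigma^m\,|f_L|^{-\sigma}.
$$
\end{lemma}

\begin{proof}
Let $m=1$, so that $f=a|c|^2+2\re(bc)+e$ with $a,e$ real. We may assume that $\max(|a|,|e|)=1$ and, after a rotation, that $b\geq0$. We claim that the set $\{c\in\bD:|f(c)|\leq t\}$ has area at most $32\pi t$.

If $|a|\geq1/16$, completing the square shows that the set lies in an annulus or a disc of area at most $2\pi t/|a|$. Otherwise $|e|=1$, and there are two cases. If $b\leq1/4$, then $|f|>1/4$ on $\bD$. If $b>1/4$, then $\partial f/\partial(\re c)\geq3/8$ on $\bD$, so the area is at most $32t/3$. The claim holds in every case. Since $\sigma<1$, it gives
$$
\int_\bD|f|^{-\sigma}\,dc\leq C_\sigma\max(|a|,|e|)^{-\sigma}.
$$

For general $m$, integrate first over $c_m$. The coefficients $a$ and $e$ are Hermitian multiaffine in the other variables. Apply the induction hypothesis to $a$ if $m\in L$, and to $e$ otherwise.
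\end{proof}

Fix distinct numbers $\xi_1,\dots,\xi_5\in\bC$. We use the linear coordinates $c_1,\dots,c_5$ on $\bC^5$ defined by $z_k=\sum_jc_j\xi_j^k$, $0\leq k\leq4$. In these coordinates
\begin{equation}\label{eqn:J}
J=\sum_{|L|=3}\Delta(\xi_L)^2\prod_{j\in L}c_j.
\end{equation}

\begin{lemma}\label{lem:Limit}
Let $0<s<1$ and let $\psi$ be a Schwartz function on $\bC^5$. Let $f_\nu$ be a family of Hermitian multiaffine polynomials of total degree at most six, whose coefficients of $|c_1c_2c_3|^2$ are bounded away from zero. Let $F_\nu$ be measurable functions with $|F_\nu|\leq|f_\nu|^{-s}$. Then the integrals $\int|F_\nu\psi|$ are uniformly bounded. If $F_\nu\to F$ almost everywhere along a sequence, then $\int F_\nu\psi\to\int F\psi$.
\end{lemma}

\begin{proof}
Choose $r>1$ with $rs<1$. The coefficient of $|c_1c_2c_3|^2$ is unchanged by translations of $c$, since this monomial has top degree. By Lemma \ref{lem:Estimate}, the $L^r$ norms of the $F_\nu$ on all translates of $\bD^5$ have a common bound. This proves the first assertion. It also shows that the tails of the integrals are uniformly small, and on bounded sets Vitali's convergence theorem applies.
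\end{proof}

\subsection{Passage to the complex determinant}

We prove (a). Let $s\in G_6$ with $s<1$, and let $\mu$ be the measure in \eqref{eqn:Laplace}.

Identify $p\in\bC^3$ with the polynomial $p_0+p_1x+p_2x^2$. For $\eps>0$, Hermite interpolation at $\pm\ii$ gives a unique real polynomial $P_\eps\in\cP_5$ such that
$$
P_\eps(\ii+\eps x)\equiv\eps^2p(x)\pmod{x^3}.
$$
The map $p\mapsto P_\eps$ is an $\bR$-linear isomorphism from $\bC^3$ to $\cP_5$. The first three Taylor coefficients of $P_\eps$ at $\ii$ are $\eps^2p_0$, $\eps p_1$ and $p_2$, so $P_\eps$ stays bounded as $\eps\to0$. Hence
\begin{equation}\label{eqn:ell}
\ell_{j,\eps}(p):=\eps^{-2}P_\eps(\ii+\eps\xi_j)=p(\xi_j)+O(\eps|p|).
\end{equation}

For $c\in\bC^5$ define a real linear functional on $\cP_{10}$ by
$$
k_{\eps,c}(Q)=\eps^{-4}\re\sum_{j=1}^5c_jQ(\ii+\eps\xi_j).
$$
Let $S_\eps(c)$ be the matrix, in the coordinates $(\re p,\im p)$, of the real quadratic form
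$$
p\longmapsto k_{\eps,c}(P_\eps^2)
=\frac12\sum_{j=1}^5\Big(c_j\,\ell_{j,\eps}(p)^2+\bar c_j\,\overline{\ell_{j,\eps}(p)}^{\,2}\Big).
$$
It is congruent to $H_6(k_{\eps,c})$ by a matrix which does not depend on $c$. Thus the two matrices have the same signature, and
$$
\det H_6(k_{\eps,c})=\beta_\eps\det S_\eps(c),\qquad\beta_\eps>0.
$$
Each of the variables $c_j$, $\bar c_j$ multiplies a complex matrix of rank one. So $\det S_\eps$ is Hermitian multiaffine of degree six.

By \eqref{eqn:ell}, $S_\eps(c)$ converges to the matrix $S_0(c)$ of the form $\re\big(p^TH_3(z)p\big)$. The eigenvalues of $S_0(c)$ are the singular values of $H_3(z)$ and their negatives. Therefore
\begin{equation}\label{eqn:S0}
\det S_0=-|J|^2,\qquad\sgn S_0=0\quad\text{where }J\neq0.
\end{equation}
Here $\sgn$ is the number of positive eigenvalues minus the number of negative ones. By \eqref{eqn:J}, the coefficient of $|c_1c_2c_3|^2$ in $\det S_\eps$ tends to $-|\Delta(\xi_1,\xi_2,\xi_3)|^4\neq0$. So Lemma \ref{lem:Limit} applies to the polynomials $\det S_\eps$ for small $\eps$.

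Fix $h^0\in\Omega_6$ and $\delta>0$, and put
$$
F_{\eps,\delta}(c)=\beta_\eps^s\int e^{-\ii k_{\eps,c}(Q)}e^{-\delta h^0(Q)}\,d\mu(Q).
$$
Since $k_{\eps,c}(Q)$ is $\bR$-linear in $c$, this is the Fourier transform of a finite positive measure on $\bC^5$. By Fourier inversion,
\begin{equation}\label{eqn:PD}
\int F_{\eps,\delta}\,\hat\varphi\,dz\geq0\qquad\text{whenever }\varphi\geq0.
\end{equation}
Let $\lambda_1,\dots,\lambda_6\in\bR$ be the eigenvalues of $H_6(h^0)^{-1}H_6(k_{\eps,c})$. Analytic continuation of \eqref{eqn:Laplace} gives
$$
F_{\eps,\delta}(c)=\beta_\eps^s\det H_6(h^0)^{-s}\prod_{a=1}^6(\delta+\ii\lambda_a)^{-s},
$$
with principal branches. It follows that $|F_{\eps,\delta}|\leq|\det S_\eps|^{-s}$, and that almost everywhere
$$
\lim_{\delta\to0}F_{\eps,\delta}=e^{-\frac{\pi\ii s}{2}\sgn S_\eps}\,|\det S_\eps|^{-s}.
$$
By \eqref{eqn:S0}, the right side tends almost everywhere to $|J|^{-2s}$ as $\eps\to0$. Lemma \ref{lem:Limit} allows us to let first $\delta\to0$ and then $\eps\to0$ in \eqref{eqn:PD}. This gives (a).

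\subsection{The functional equation}

We write complex symmetric $3\times3$ matrices in two ways:
$$
X(z,u)=\begin{pmatrix}z_0&z_1&z_2\\ z_1&z_2+u&z_3\\ z_2&z_3&z_4\end{pmatrix},\qquad
Y(q,t)=\begin{pmatrix}q_0&\frac{q_1}2&\frac{q_2-t}2\\[2pt]
\frac{q_1}2&t&\frac{q_3}2\\[2pt]
\frac{q_2-t}2&\frac{q_3}2&q_4\end{pmatrix}.
$$
Then $\det X(z,0)=J(z)$ and $\tr(XY)=\sum_kz_kq_k+ut$. For a Schwartz function $\Phi(q,t)$ put
$$
\hat\Phi(z,u)=\int\Phi(q,t)\,e^{-2\pi\ii\re\tr(XY)}\,dq\,dt.
$$
We need M.~Sato's functional equation over $\bC$ for this prehomogeneous vector space. See \cite{Igu1} and \cite[Chapter 4]{Kim}.

\begin{theorem}\label{thm:Sato}
The integrals below converge for $\re s<1$ and $\re s>1$ respectively. They extend meromorphically to all $s\in\bC$, and
\begin{equation}\label{eqn:Sato}
\int|\det X|^{-2s}\,\hat\Phi\,dz\,du=\kappa(s)\int|\det Y|^{2s-4}\,\Phi\,dq\,dt,
\end{equation}
where
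$$
\kappa(s)=\frac{\pi^{6s-6}}{8}\cdot
\frac{\Gamma(1-s)\,\Gamma(\frac32-s)\,\Gamma(2-s)}{\Gamma(s-1)\,\Gamma(s-\frac12)\,\Gamma(s)}.
$$
\end{theorem}

The constant can be checked on the Gaussian. The self-dual measures are $dX=8\,dz\,du$ and $dY=\frac18\,dq\,dt$. The Bernstein--Sato polynomial of the determinant is $(v+1)(v+\frac32)(v+2)$, so by \cite[\S6.3]{Igu2},
$$
Z(v):=\int|\det X|^{2v}e^{-\pi\tr(X\bar X)}\,dX
=\pi^{-3v}\prod_{j=0}^2\frac{\Gamma(v+1+\frac j2)}{\Gamma(1+\frac j2)}.
$$
This gives $8\kappa(s)=Z(-s)/Z(s-2)$.

\subsection{Restriction to Hankel matrices}

As a function of $t$, the determinant $\det Y(q,t)$ is a cubic with leading coefficient $-1/4$. Let $q^*=(-1,0,0,1,0)$ be the coefficient vector of $x^3-1$. Then
\begin{equation}\label{eqn:Cubic}
\det Y(q^*,t)=\tfrac14(1-t^3).
\end{equation}
Choose a closed ball $W$ around $q^*$ on which the three roots $t_a(q)$ are holomorphic and at distance more than $1$ from each other. For $q\in W$ and $\eps\geq0$ put
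$$
R_\eps(q,s)=\int_\bC|\det Y(q,t)|^{2s-4}e^{-\pi\eps^2|t|^2}\,dt.
$$
This integral converges for $1<\re s<5/3$.

\begin{lemma}\label{lem:Continuation}
The function $R_\eps(q,s)$ extends holomorphically in $s$ to the region $1/2<\re s<5/3$, $s\neq1$. The extension is jointly continuous in $(\eps,q,s)$, including at $\eps=0$.
\end{lemma}

\begin{proof}
Outside the three discs $|t-t_a(q)|\leq1/2$ the integrand is $O((1+|t|)^{6\re s-12})$, uniformly in $\eps$ and $q$. So this part of the integral has the stated properties.

On one of the discs put $v=t-t_a(q)$. The integrand is $|v|^{2s-4}g(v)$, where $g$ is smooth in $(v,\eps,q)$ and entire in $s$. The integral over the disc equals
$$
\int_{|v|\leq1/2}|v|^{2s-4}\big(g(v)-g(0)\big)\,dv+\frac{\pi\,2^{2-2s}}{s-1}\,g(0).
$$
The new integrand is $O(|v|^{2\re s-3})$, which is integrable for $\re s>1/2$.
\end{proof}

\begin{lemma}\label{lem:Density}
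Let $1/2<s<1$, and let $\varphi\in C_c^\infty(\bC^5)$ be supported in $W$. Then
$$
\int|J|^{-2s}\,\hat\varphi\,dz=\int\kappa(s)R_0(q,s)\,\varphi(q)\,dq.
$$
\end{lemma}

\begin{proof}
Apply \eqref{eqn:Sato} to $\Phi=\varphi(q)e^{-\pi\eps^2|t|^2}$ with $\eps>0$. By Lemma \ref{lem:Continuation} and uniqueness of analytic continuation, the right side is $\kappa(s)\int R_\eps\varphi\,dq$. It tends to $\kappa(s)\int R_0\varphi\,dq$ as $\eps\to0$. The left side is
$$
\int_\bC\Psi(u)\,\eps^{-2}e^{-\pi|u|^2/\eps^2}\,du,\qquad
\Psi(u)=\int|\det X(z,u)|^{-2s}\,\hat\varphi(z)\,dz.
$$
For fixed $u$, the polynomial $\det X(z,u)$ is multiaffine in $c$, with cubic part $J$. Thus $|\det X(z,u)|^2$ is Hermitian multiaffine of degree six, and its coefficient of $|c_1c_2c_3|^2$ is a nonzero constant independent of $u$. By Lemma \ref{lem:Limit}, $\Psi$ is bounded and continuous. Hence the left side tends to $\Psi(0)$.
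\end{proof}

\subsection{Calculation of the sign}

Write $\gamma(a)=\Gamma(a)/\Gamma(1-a)$. The complex beta integral \cite{Dot-Fat2} is
$$
\int_\bC|w|^{2a-2}|1-w|^{2b-2}\,dw=\pi\,\gamma(a)\,\gamma(b)\,\gamma(1-a-b),
\qquad a,b>0,\ a+b<1.
$$
For $1<s<5/3$, equation \eqref{eqn:Cubic} and the substitution $w=t^3$ give
\begin{align*}
R_0(q^*,s)&=\frac{4^{4-2s}}3\int_\bC|w|^{-4/3}|1-w|^{2s-4}\,dw\\
&=\frac{4^{4-2s}\,\pi\,\gamma(\frac13)}3\cdot
\frac{\Gamma(s-1)\,\Gamma(\frac53-s)}{\Gamma(2-s)\,\Gamma(s-\frac23)}.
\end{align*}
By Lemma \ref{lem:Continuation}, the last expression is also the value of $R_0(q^*,s)$ for $1/2<s<1$. Multiplying by $\kappa(s)$, we obtain
$$
\kappa(s)R_0(q^*,s)=\frac{4^{4-2s}\,\pi^{6s-5}\,\gamma(\frac13)}{24}\cdot
\frac{\Gamma(1-s)\,\Gamma(\frac32-s)\,\Gamma(\frac53-s)}
{\Gamma(s)\,\Gamma(s-\frac12)\,\Gamma(s-\frac23)}.
$$
Let $1/2<s<2/3$. Then $\Gamma(s-\frac23)$ is negative and every other factor is positive. By continuity, $\kappa(s)R_0(q,s)<0$ on a neighborhood of $q^*$ in $W$. Take a nonzero $\varphi\geq0$ supported in this neighborhood. Lemma \ref{lem:Density} gives
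$$
\int|J|^{-2s}\,\hat\varphi\,dz<0.
$$
This is (b), and Theorem \ref{thm:Hankel} follows.

\begin{remark}
The endpoint $2/3$ does not come from our choice of $q^*$. Whenever the cubic $\det Y(q,t)$ has distinct roots, the factorization formula of Dotsenko and Fateev \cite{Dot-Fat1,Dot-Fat2} expresses $R_0(q,s)$ as
$$
\frac{\sin\pi s}{\sin2\pi s}\Big(\sin(3\pi s)\,|I_1|^2+\sin(\pi s)\,|I_2|^2\Big),
$$
where $I_1$ and $I_2$ are hypergeometric integrals. For $2/3\leq s<1$ both $\kappa(s)$ and $\sin2\pi s$ are negative, while $\sin3\pi s\geq0$. So $\kappa(s)R_0(q,s)\geq0$ at all such points.
\end{remark}

\end{document}
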